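\documentclass{amsart}
\usepackage{mathtools, amsthm, amsfonts, amssymb}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The third power map on the mod $3$ Anick spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55P45, 55P35, 55P65, 55Q52}
\keywords{Anick space, homotopy exponent, double suspension, orthogonal calculus}

\begin{abstract}
Anick and Gray conjectured that $p$ annihilates the homotopy groups of Anick's space $T^{2n+1}(p)$. This is known for $p\ge5$, but for $p=3$ it has been verified only for finitely many $n$, by means of elements of Kervaire invariant one. We show that, for $n\ge2$, the space $T^{2n+1}(3)$ has a multiplication with null homotopic third power map if and only if $n\not\equiv2\pmod 3$ or $n=2$. This proves the conjecture in two out of every three dimensions. In all the remaining dimensions it disproves the $H$-space form of the conjecture, even after looping. The positive result comes from rebuilding Anick's fibration in orthogonal calculus, where only one obstruction survives. The negative result identifies an obstruction with the associator of the mod $3$ Moore spectrum.
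\end{abstract}

\maketitle

\section{Introduction}

Throughout, spaces are localized at an odd prime $p$, and $P^m(p)=S^{m-1}\cup_pe^m$. Cohen, Moore and Neisendorfer \cite{CMN1,CMN2,N} determined the homotopy exponents of spheres by factoring the $p^{\mathrm{th}}$ power map of $\Omega^2S^{2n+1}$ through the double suspension. Their map $\Omega^2S^{2n+1}\to S^{2n-1}$ led to the search for a homotopy fibration
\begin{equation}\label{anick}
S^{2n-1}\longrightarrow T^{2n+1}(p)\longrightarrow\Omega S^{2n+1}
\end{equation}
whose connecting map has degree $p$ on the bottom cell. Anick \cite{An} constructed one for $p\ge5$, and Gray and Theriault \cite{GT} did so for all odd primes. In their construction $T^{2n+1}(p)$ is an $H$-space lying in a homotopy fibration sequence
\begin{equation}\label{ehp}
W_n\stackrel{\partial}{\longrightarrow}T^{2n+1}(p)\stackrel{E}{\longrightarrow}\Omega S^{2n+1}\{p\}\stackrel{H}{\longrightarrow}BW_n .
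\end{equation}
Here $S^{2n+1}\{p\}$ is the fibre of the degree $p$ map, $W_n$ is the fibre of the double suspension, and $BW_n$ is Gray's classifying space \cite{G1}.

Anick and Gray \cite{An,AG} conjectured that $p\cdot\pi_*(T^{2n+1}(p))=0$. The stronger, $H$-space form of the conjecture asks for the $p^{\mathrm{th}}$ power map to be null homotopic. For $p\ge5$ the conjecture is a consequence of the homotopy associativity and commutativity of $T^{2n+1}(p)$, by work of Gray \cite{G2}. That approach breaks down at $p=3$, where associativity forces $n$ to be a power of $3$, and the general bound obtained from \eqref{ehp} is $9$.

Amelotte \cite{Am} proved that a Kervaire invariant one element $\theta_j$ of order $3$ splits \eqref{ehp} for $n=3^j$. He deduced that the third power map is null homotopic on $T^{2n+1}(3)$ for $n=3,27$ and on $\Omega T^{2n+1}(3)$ for $n=9,81$, and drew attention to the general problem. The recently announced solution of the $3$-primary Kervaire invariant problem \cite{O} supplies $\theta_4$ and shows that there are no further such elements, so this method reaches only finitely many $n$.

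We settle the $H$-space problem for all $n\ge2$. The answer does not involve the Kervaire invariant. By the third power map of a multiplication we mean $x\mapsto x(xx)$.

\begin{theorem}\label{thmA}
Let $n\ge2$, and suppose that $n\not\equiv2\pmod3$ or $n=2$. Then $T^{2n+1}(3)$ has a multiplication whose third power map is null homotopic. In particular,
\[3\cdot\pi_*(T^{2n+1}(3))=0.\]
\end{theorem}

\begin{theorem}\label{thmB}
Let $n\ge5$ and $n\equiv2\pmod3$. Then the third power map on $\Omega T^{2n+1}(3)$ is essential. Consequently no multiplication on $T^{2n+1}(3)$ has a null homotopic third power map.
\end{theorem}

\begin{remark}
Theorem \ref{thmB} does not produce an element of order $9$ in a homotopy group. For $n\ge5$ with $n\equiv2\pmod3$, the conjecture about homotopy groups remains open.
\end{remark}

To prove Theorem \ref{thmA} we build an Anick fibration, and a multiplication on its total space, as functors of an inner product space $V$, with $S^{2n-1}$ replaced by $S^{2n-1}\wedge S^{\R^2\otimes V}$. Naturality in $V$ confines every obstruction to the bottom of one layer of the Goodwillie tower of the sphere. This uses Weiss's orthogonal calculus \cite{W} and the calculations of Arone and Mahowald \cite{AM}. The two were combined earlier by Arone \cite{Ar}, and Nervo \cite{Ne} has recently proposed a calculus approach to the exponent of $W_n$. The device of extending over fibres such as that of the pinch map $P^{2n+1}(p)\to S^{2n+1}$, whose attaching maps are divisible by $p$, is due to Gray and Theriault \cite{GT} and goes back to \cite{CMN1}. Theorem \ref{thmB} is proved independently, starting from a commutator calculation in the style of Cohen \cite{C2}.

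From now on $p=3$, $n\ge2$, and homology has coefficients in $\Z/3\Z$ unless others are shown.

\section{Natural homotopy groups of spheres}

A \emph{family} is a continuous functor from finite dimensional real inner product spaces and linear isometric embeddings to pointed spaces. Equivalences, homotopy limits and colimits, smash products and localization are all objectwise, and maps are taken in the resulting homotopy theory. Put
\[S^{a,w}(V)=S^a\wedge S^{\R^{2w}\otimes V},\qquad P^{a,w}=P^a(3)\wedge S^{0,w}.\]
A cell $e^{a,w}$ is a cone on $S^{a-1,w}$, and we call $w$ its \emph{weight}.

The \emph{twist} of a family $X$ is the family $\phi X(V)=X(V\otimes\R^6)$. Twisting commutes with objectwise constructions and does not change $X(0)$. A \emph{germ} $X\to X'$ is a map $\phi^kX\to\phi^kX'$, two germs being identified if they become homotopic after further twisting. Let $\pi_{a,w}(X)$ be the group of germs $S^{a,w}\to X$. Germs have the usual exact sequences, and each germ determines a homotopy class $X(0)\to X'(0)$.

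Each construction below uses only finitely many germs, so after enough twisting they are all maps. We therefore omit $\phi$ from the notation and write $v=6^k\dim V$, so that $S^{a,w}(V)$ has dimension $a+2wv$.

\begin{lemma}\label{conn}
If $X(V)$ is $(a+2wv)$-connected for every $V$, then $\pi_{a,w}(X)=0$.
\end{lemma}

\begin{proof}
The space of maps from $V\mapsto S^{\R^t\otimes V}$ to $X$ is $X^{(t)}(0)$, where $X^{(t)}$ is the $t^{\mathrm{th}}$ derivative of Weiss. We have $X^{(0)}=X$, and there are homotopy fibrations \cite[Proposition 2.2]{W}
\[X^{(j+1)}(V)\longrightarrow X^{(j)}(V)\longrightarrow\Omega^jX^{(j)}(V\oplus\R).\]
If $X(V)$ is $(a+t\dim V)$-connected for all $V$, then by induction so is $X^{(j)}(V)$ for $j\le t$. Take $t=2w6^k$.
\end{proof}

The purpose of twisting is to obtain part (c) of the next lemma.

\begin{lemma}\label{homog}
Let a finite group $G$ act orthogonally on $\R^d$, and hence on $S^{0,d}$. Let $Z$ be a bounded below $3$-local spectrum with $G$-action, and let $D=\Omega^\infty(Z\wedge S^{0,d})_{hG}$.
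\begin{enumerate}
\item If $w>d$, then $\pi_{*,w}(D)=0$.
\item If $w<d$, then evaluation $\pi_{a,w}(D)\to\pi_a(D(0))$ is an isomorphism.
\item If $w=d$, then evaluation is an isomorphism for all $a$ when $Z_{hG}$ is rationally trivial, and for $a\le c+1$ when $Z_{hG}$ is $c$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M=6^k$, and let $\mathcal V_M$ be the Stiefel manifold of isometric embeddings $\R^{2wM}\to\R^{2dM}$. Such an embedding induces a map $\phi^kS^{0,w}\to\phi^kS^{0,d}$. By Weiss's calculation of the derivatives of a homogeneous functor \cite[Example 5.7]{W}, this identifies the space of maps $\phi^kS^{0,w}\to\phi^kD$ with
\[\Omega^\infty(Z\wedge\mathcal V_{M+})_{hG}.\]
Twisting tensors an embedding with $\R^6$, and evaluation at $0$ collapses $\mathcal V_M$ to a point.

If $w>d$ then $\mathcal V_M$ is empty. If $w<d$ then its connectivity tends to infinity with $M$. If $w=d$, the colimit $\mathcal V$ of the $\mathcal V_M=O(2dM)$ has homotopy groups $\pi_*(O)[1/6]$. It is therefore $2$-connected, its reduced $3$-local homology is rational, and $G$ acts trivially on that homology. So evaluation comes from a map of spectra whose fibre has homotopy groups $H_*(Z_{hG};\mathbb Q)\otimes\widetilde H_*(\mathcal V;\mathbb Q)$. This gives (c).
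\end{proof}

Let $K$ be a $c$-connected space with $c\ge1$, and let $X=K\wedge S^{0,t}$. Apply the Goodwillie tower of the identity \cite{Go} objectwise to $X$. The $d^{\mathrm{th}}$ layer has the form in Lemma \ref{homog}, with $G=\Sigma_d$ and weight $dt$. The fibre of $X\to P_{d-1}X$ is objectwise $d(c+2tv)$-connected. Thus
\begin{equation}\label{tower}
\begin{aligned}
\pi_{*,w}(P_dX)&=0&&\text{if }dt<w,\\
\pi_{a,w}(X)&\cong\pi_{a,w}(P_{d-1}X)&&\text{if }w\le dt\text{ and }a\le dc.
\end{aligned}
\end{equation}

\begin{lemma}\label{small}
\begin{enumerate}
\item If $K$ is $c$-connected, $c\ge1$, then evaluation is an isomorphism $\pi_{c+1,t}(K\wedge S^{0,t})\cong\pi_{c+1}(K)$.
\item If $w>t\ge1$ and $a\le2nw+2$, then $\pi_{a,w}(P^{2nt+3,t})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), use \eqref{tower} with $d=2$ and Lemma \ref{homog}(c). For (b), let $d\ge2$ be least with $dt\ge w$. Here $c=2nt+1$, so $dc\ge2nw+2$, and \eqref{tower} applies.
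\end{proof}

For the rest of the paper put
\[Y=S^{2n-1,1},\qquad J=\Omega S^{2n+1,1}.\]

\begin{proposition}\label{groups}
Let $w\ge2$, and define $k$ by $3^{k-1}<w\le3^k$.
\begin{enumerate}
\item For $a\le2nw$, the group $\pi_{a,w}(Y)$ is $\Z/3\Z$ if $a=2n3^k-2k-1$, or if $(a,w)=(6n,3)$ and $n\equiv2\pmod3$. Otherwise it is zero.
\item For $a\le2nw+1$, we have $\pi_{a,w}(J)=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the following results of \cite[Section 3]{AM}. The $d^{\mathrm{th}}$ Goodwillie layer of $S^{2m-1}$ is trivial unless $d=3^j$. For $j\ge1$ the corresponding spectrum $\mathbb D_j$ is rationally trivial, and its homology has a basis
\[\Sigma^{-j}\beta^{\epsilon_1}Q^{s_1}\cdots\beta^{\epsilon_j}Q^{s_j}\iota_{2m-1},\qquad s_j\ge m,\quad s_i>3s_{i+1}-\epsilon_{i+1}.\]
Its cohomology is free over the subalgebra of the Steenrod algebra generated by $\beta$ and the $\cP^{3^i}$ with $i\le j-2$.

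The Poincar\'e series of this basis is
\[z^{b_j}\prod_{i=1}^j\frac{1+z^{2\cdot3^{i-1}-1}}{1-z^{2\cdot3^i-2}},\qquad b_j=2m3^j-2j-1.\]
In degrees below $4\cdot3^{j-1}$, the product is the Poincar\'e series of the Steenrod algebra, and the subalgebra is the whole algebra. So $\mathbb D_j\to\Sigma^{b_j}H\Z/3\Z$ is an isomorphism in cohomology below degree $b_j+4\cdot3^{j-1}$. Hence
\[\pi_{b_j}(\mathbb D_j)=\Z/3\Z,\qquad \pi_a(\mathbb D_j)=0\quad\text{for }b_j<a<b_j+4\cdot3^{j-1}-1.\]

Take $m=n$. By Lemma \ref{homog}, the layers with $j<k$ contribute nothing to $\pi_{*,w}(Y)$, and those with $j\ge k$ contribute their ordinary homotopy groups. For $j>k$ we have $b_j>2nw$. So \eqref{tower} gives $\pi_{a,w}(Y)\cong\pi_a(\mathbb D_k)$ for $a\le2nw$.

In this range $a-b_k\le2k+1$, which is less than $4\cdot3^{k-1}-1$ when $k\ge2$. When $k=1$, only $\pi_{6n}(\mathbb D_1)$ remains. The first cells of $\mathbb D_1$ have dimensions $6n-3$, $6n-2$ and $6n+1$, and
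\[\cP^1_*\beta Q^{n+1}\iota=(n+1)\beta Q^n\iota.\]
Thus $\alpha_1$ on the bottom cell generates $\pi_{6n}(\mathbb D_1)$, and it is nonzero exactly when $n\equiv2\pmod3$. This proves (a).

For (b) take $m=n+1$. Then $b_j>2nw+2$ for all $j\ge k$.
\end{proof}

\section{The Proof of Theorem \ref{thmA}}

Fix $N\ge3$ and put $\ell=2n+2v$. Call a map of families an \emph{$N$-equivalence} if it is objectwise $(N\ell+1)$-connected. Call a finite complex \emph{small} if its cells $e^{a,w}$ satisfy $1\le w\le N$ and $a\le2nw$. By Lemma \ref{conn}, germs from a small complex lift uniquely through an $N$-equivalence. The cells that we discard below all have dimension at least $(N+1)\ell-1\ge N\ell+3$, which leaves room for the small losses of connectivity that occur.

\subsection{Spherical fibrations}

A \emph{$Y$-fibration} is a map of families whose homotopy fibre over the base point is identified with $Y$. The suspension and the looped Whitehead square give an objectwise equivalence $Y\times\Omega(\Sigma Y\wedge Y)\to\Omega\Sigma Y$, by Serre's theorem. So $Y$ has a multiplication. Its Hopf construction is a $Y$-fibration over $S^{2n,1}$ with Euler class $\pm1$.

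\begin{lemma}\label{extend}
Let $w\ge2$, $a\le2nw+1$ and $\theta\in\pi_{a-1,w}(B)$. After twisting, every $Y$-fibration over $B$ extends over $B\cup_{3\theta}e^{a,w}$.
\end{lemma}

\begin{proof}
A $Y$-fibration over $S^{a-1,w}$ is given by a clutching function $S^{a-2,w}\times Y\to Y$ that is the identity on $Y$. Let $\Gamma$ be the group of germs of such functions. Evaluation at the base point of $Y$ gives an exact sequence
\[\pi_{a+2n-3,w+1}(Y)\longrightarrow\Gamma\longrightarrow\pi_{a-2,w}(Y).\]
The two degrees have opposite parity, and are less than $2n(w+1)$ and $2nw$ respectively. By Proposition \ref{groups}(a), $\Gamma$ has order at most $3$. So the pullback of the fibration along $3\theta$ is trivial, and we may glue in $e^{a,w}\times Y$.
\end{proof}

Let $A=P^{2n,1}$, and let $\pi\colon A\to S^{2n,1}\to J$ be the pinch map followed by the suspension. Consider a finite complex $K\supset A$, with an extension $\pi\colon K\to J$, which has the following property for some $N'\le N$.

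\begin{itemize}
\item[$(*)$] For each $V$, $\widetilde H_*(K(V))$ has a basis $x_w,y_w$ $(1\le w\le N')$ in degrees $w\ell-1$ and $w\ell$. For $2\le w\le N'$ there is a map $\Sigma A^{\wedge w}\to\Sigma K$ that is nonzero on the suspensions of $x_1\otimes y_1^{\otimes(w-1)}$ and $y_1^{\otimes w}$.
\end{itemize}

The complex $A$ itself qualifies, with $N'=1$. Let $F_K$ be the homotopy fibre of the adjoint map $\Sigma K\to S^{2n+1,1}$.

\begin{lemma}\label{cells}
There is an $N$-equivalence $B_K\to F_K$, where $B_K$ is obtained from $S^{2n,1}$ by attaching finitely many cells $e^{a,w}$, with $w\ge2$ and $a\le2nw+1$, along maps divisible by $3$. It can be built by attaching such cells to a given $B_A$.
\end{lemma}

\begin{proof}
Write $H_*(J)=\Z/3\Z[y]$. The group $J$ acts on the right of $F_K$, and there is an exact sequence of $H_*(J)$-modules
\[\widetilde H_*(K)\otimes H_*(J)\longrightarrow H_*(J)\longrightarrow H_*(F_K)\longrightarrow\widetilde H_{*-1}(K)\otimes H_*(J).\]
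The first map sends $y_1\otimes H_*(J)$ isomorphically onto $\widetilde H_*(J)$. So $\widetilde H_*(F_K)$ is a free module. Any classes mapping to the suspensions of $x_1$ and of $x_w,y_w$ $(w\ge2)$ in $H_*(\Sigma K)$ form a basis for it.

The bottom cell $S^{2n,1}\to\Sigma K$ lifts to $F_K$. So do the maps in $(*)$, by Proposition \ref{groups}(b). Let $Z\to F_K$ be any one of these lifts. The composite
\[Z\times\Omega\Sigma A\longrightarrow F_K\times J\longrightarrow F_K\]
is null homotopic on $\Omega\Sigma A$. Since $Z$ is a suspension, it induces a map
\[Z\wedge(\Omega\Sigma A)_+\simeq\bigvee_{b\ge0}Z\wedge A^{\wedge b}\longrightarrow F_K.\]
This map sends $z\otimes y_1^{\otimes b}$ to the image of $z$ multiplied by $y^b$. Each summand is the smash product of some $S^{0,w}$ with a sphere or a wedge of mod $3$ Moore spaces. We thus obtain maps $P^{a,w}\to F_K$, with $a\in\{2nw,2nw+1\}$, whose top classes form a basis of $\widetilde H_*(F_K(V))$ for every $V$.

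Order those of weight at most $N$ by $w$ and then by $a$. Start from $S^{2n,1}$, or from $B_A$ if it is already built. Suppose that $B\to F_K$ is injective in homology, with image spanned by the basis elements used so far. Let $P^{a,w}\to F_K$ be the first unused one.

The map $B\to F_K$ is objectwise $(a-1+2wv)$-connected. By Lemma \ref{conn}, the bottom cell of $P^{a,w}$ lifts to some $\theta\in\pi_{a-1,w}(B)$. The map then extends over $B\cup_{3\theta}e^{a,w}$, and the new cell adds precisely the next basis element to the image in homology. Continuing in this way gives $B_K$.
\end{proof}

By Lemma \ref{extend}, the Hopf construction extends to a $Y$-fibration $E_K\to B_K$. The connecting map $J\to F_K$ is a principal $\Omega\Sigma K$-fibration, where $\Omega\Sigma K$ acts on $J$ by left translation. Form the homotopy pullback
\[T_K=J\times_{F_K}E_K.\]
Then $\Omega\Sigma K$ acts on $T_K$, and the projection $\pi\colon T_K\to J$ is equivariant. Acting on the base point defines a map $r\colon\Omega\Sigma K\to T_K$ over $J$.

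The projection $\pi$ is a $Y$-fibration followed by an $N$-equivalence. Let $\gamma_w\in H^{w\ell}(J)$ be the divided powers of the generator. Since $J\to F_K$ has degree $\pm3$ on the bottom cell, the Euler class is $\pm3\gamma_1$. By the Gysin sequence, in degrees at most $N\ell+1$ the reduced cohomology of $T_K(V)$ has basis
\begin{equation}\label{basis}
u\gamma_{w-1},\ \gamma_w\qquad(1\le w\le N),\qquad\text{with }\beta u=\pm\gamma_1 .
\end{equation}

\subsection{A natural multiplication}

First take $K=A$. The James stage $J_N\subset J$ is a small complex with one cell $e^{2nw,w}$ for each $w\le N$. Lift $J_N\to F_A$ to $B_A$, and pull back the $Y$-fibration. Over each cell $e^{2nw,w}$ the total space has two cells, $e^{2nw,w}$ and $e^{2n(w+1)-1,w+1}$. Omitting the last cell gives a small complex
\[C=S^{2n-1,1}\cup e^{2n,1}\cup e^{4n-1,2}\cup e^{4n,2}\cup\dots\cup e^{2nN,N}\]
and an $N$-equivalence $C\to T_A$. Let $C_w$ be the part of weight at most $w$. By Lemma \ref{small}(a), we may identify $C_1$ with $A$, compatibly with the maps to $J$.

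The complex $C$ satisfies $(*)$ with $N'=N$. Indeed, the restriction of $r\colon\Omega\Sigma A\to T_A$ to the small complex $J_N(A)$ lifts to $C$. Since this is a map over $J$, each $\gamma_w$ pulls back to the class dual to $y_1^{\otimes w}$. The relation $\beta u=\pm\gamma_1$ then shows that $u$ pulls back nontrivially. So $u\gamma_{w-1}$ is nonzero on $x_1\otimes y_1^{\otimes(w-1)}$. The James splitting of $\Sigma J_N(A)$ now supplies the maps in $(*)$.

Now take $K=C$, and choose the fibration over $B_C$ to extend the one over $B_A$. Let $s\colon C\to\Omega\Sigma C$ be the suspension, and put $\iota=rs\colon C\to T_C$. This is a map over $J$. As in the previous paragraph it preserves the classes \eqref{basis} up to sign, so it is an $N$-equivalence.

The restriction $\iota|_Y$ lifts to the fibre of $\pi$. It thereby gives a self-map of $Y$ of degree prime to $3$, which is an equivalence by Lemma \ref{small}(a). Proposition \ref{groups}(b) then shows that $\iota|_Y$ induces
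\begin{equation}\label{iso}
\pi_{a,w}(Y)\cong\pi_{a,w}(T_C)\qquad(2\le w\le N,\ a\le2nw).
\end{equation}

Given a germ $\delta\colon C\wedge J\to\Omega\Sigma Y$, regard it as taking values in $\Omega\Sigma C$ and define
\[\mu_\delta\colon C\times T_C\longrightarrow T_C,\qquad\mu_\delta(x,t)=\delta(x,\pi t)\,s(x)\cdot t.\]
This restricts to $\iota$ on $C$ and to the identity on $T_C$. Since $\Omega\Sigma Y\to J$ is trivial, $\mu_\delta$ covers the multiplication of $J$. Its third power map $f_\delta\colon C\to T_C$ is therefore
\begin{equation}\label{cube}
f_\delta(x)=\mu_\delta(x,\mu_\delta(x,\iota x))
=r\bigl(\delta(x,(\pi x)^2)\,s(x)\,\delta(x,\pi x)\,s(x)^2\bigr).
\end{equation}
For $\chi\in\pi_{6n,3}(Y)$, let $g_\chi$ be the composite
\[C\stackrel{\pi}{\longrightarrow}J\stackrel{H_3}{\longrightarrow}\Omega S^{6n+1,3}\xrightarrow{\Omega\Sigma\chi}\Omega\Sigma Y\stackrel{r}{\longrightarrow}T_C,\]
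where $H_3$ is the third James--Hopf invariant.

\begin{proposition}\label{key}
There are $\delta$ and $\chi$ such that $f_\delta=g_\chi$ as germs.
\end{proposition}

\begin{proof}
Start with $\delta$ and $\chi$ trivial. Both germs are trivial on $C_1=A$, since $A$ is a suspension whose identity has order $3$. We make them agree one cell at a time. Two germs which agree before a cell $e^{a,w}$ is attached differ afterwards by the coaction of an element of $\pi_{a,w}(T_C)$. This group is given by \eqref{iso} and Proposition \ref{groups}.

For an even cell $e^{2nw,w}$ the group is zero unless $w=3$. No odd cell of weight at most $3$ gives a nonzero group, so $f_\delta$ is trivial before $e^{6n,3}$ is attached. On $C_3$, the germ $g_\chi$ is the pinch map to the top cell followed by $\chi$. A suitable $\chi$ therefore makes the two germs agree on $C_3$.

For an odd cell $e^{2nw-1,w}$ the group is zero unless $n(3^k-w)=k$, where $3^{k-1}<w\le3^k$. In that case $k\ge2$ and $2\cdot3^{k-1}<w-1<3^k$. Put $b=2\cdot3^{k-1}$ and $t=w-b$. Then
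\begin{equation}\label{unit}
(1+2^b)\binom{w-1}{b}\equiv2\pmod3.
\end{equation}

The two bottom cells of $C/C_{t-1}$ are attached by degree $\pm3t$. They therefore map to $P^{2nt,t}$ with degree one on the bottom cell. By Lemma \ref{small}(b), the triple suspension of this map extends over the remaining cells. We obtain a germ $\Sigma^3C\to P^{2nt+3,t}$ under which the bottom cohomology class pulls back to the suspension of $u\gamma_{t-1}$. Smash this germ with $S^{2nb-2,b}$ and precompose with the James retraction $\Sigma C\wedge J\to\Sigma C\wedge S^{2nb,b}$. The adjoint is a germ
\[\rho\colon C\wedge J\longrightarrow\Omega P^{2nw+1,w}\]
under which the bottom class pulls back to $\pm u\gamma_{t-1}\otimes\gamma_b$.

Any $\zeta\in\pi_{2nw-1,w}(Y)$ has order dividing $3$, so it extends to $\bar\zeta\colon P^{2nw,w}\to Y$. Replace $\delta$ by $(\Omega\Sigma\bar\zeta\circ\rho)\cdot\delta$, and consider the effect on $C'=C_{w-1}\cup e^{2nw-1,w}$.

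By Lemma \ref{conn}, the germs $\rho(x,\pi x)$ and $\rho(x,(\pi x)^2)$ on $C'$ factor through the pinch map to the top cell. By Lemma \ref{small}(a) they are determined by cohomology. We have $u\gamma_{t-1}\gamma_b=\binom{w-1}{b}u\gamma_{w-1}$, and the squaring map of $J$ multiplies $\gamma_b$ by $2^b$. So the two germs are $\binom{w-1}{b}$ and $2^b\binom{w-1}{b}$ times the same generator.

Classes factoring through the top cell are central among germs $C'\to\Omega\Sigma C$, and multiplication by them is the coaction. Hence \eqref{cube} and \eqref{unit} show that $f_\delta|_{C'}$ changes by the coaction of $\pm2\zeta$. A suitable $\zeta$ cancels the difference with $g_\chi$, and the induction continues.
\end{proof}

To compare our model with Anick's space we use the extension lemma of \cite{AG,GT}, in the form given in \cite[Lemma 2.1]{Am}.

\begin{lemma}\label{extension}
Suppose that $X$ is an $H$-space and that $3^k$ annihilates $[P^{2n3^k-1}(3^{k+1}),X]$ for every $k\ge1$. Then every map $P^{2n}(3)\to X$ has an extension to $T^{2n+1}(3)$.
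\end{lemma}

\begin{proof}[Proof of Theorem \ref{thmA}]
Choose $\delta$ and $\chi$ as in Proposition \ref{key}, and evaluate at $V=0$. If $n\not\equiv2\pmod3$ then $\chi=0$ by Proposition \ref{groups}. If $n=2$ then $\chi(0)$ lies in $\pi_{12}(S^3)$, which is $3$-locally zero \cite{To1}. In both cases $f_\delta(0)$ is null homotopic.

Let $X$ be the Postnikov section of $T_C(0)$ through degree $2nN$. The map $\iota$ is an equivalence on these sections. So $\mu_\delta$ induces a multiplication on $X$ with null homotopic third power map.

Write $T=T^{2n+1}(3)$. By Lemma \ref{extension}, the inclusion of the bottom Moore space of $X$ extends to a map $e\colon T\to X$. The Gysin sequence of \eqref{anick} shows that $T$ also has the cohomology \eqref{basis}. For $w\le N$, both spaces have $H_{2nw-1}(-;\Z_{(3)})\cong\Z_{(3)}/3w$, and these are their only nonzero reduced integral homology groups through degree $2nN$.

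We have $e^*u\ne0$. If $e^*\gamma_{w-1}\ne0$, then $e^*(u\gamma_{w-1})\neq0$. So $e$ is an isomorphism on integral $H_{2nw-1}$, and hence $e^*\gamma_w\ne0$. By induction $e$ is $2nN$-connected.

Since $N$ was arbitrary, every Postnikov section of $T$ has a multiplication with null homotopic third power map. The space $T$ has finite type and finite homotopy groups. The sets of homotopy classes of such multiplications therefore form an inverse system of nonempty finite sets, and a compatible sequence gives a map $T\times T\to T$. The same finiteness makes the relevant $\lim^1$ terms vanish. So this map is a multiplication and its third power map is null homotopic.
\end{proof}

\section{The Proof of Theorem \ref{thmB}}

In this section all objects are ordinary spaces, $n\ge5$ and $n\equiv2\pmod3$. Write $T=T^{2n+1}(3)$, $A=P^{2n}(3)$ and $P=\Sigma A$. Let $i\colon P\to S^{2n+1}\{3\}$ be the inclusion of the bottom Moore space.

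The map $H$ in \eqref{ehp} factors through the fibre of $i$ (see \cite{GT} or \cite[Section 4]{Am}). So there is a map $h\colon\Omega P\to T$ with $Eh\simeq\Omega i$. The space $W_n$ has $P^{6n-2}(3)$ as its $(6n+1)$-skeleton. Let $\alpha\colon S^{6n}\to W_n$ be $\alpha_1$ on the bottom cell.

We first compute the third power map of $\Omega P$ on the James stage $J_3(A)$. Let $\lambda=\langle1,\langle1,1\rangle\rangle\colon A^{\wedge3}\to\Omega P$ be the triple Samelson product.

\begin{lemma}\label{comm}
The restriction to $J_3(A)$ of the third power map of $\Omega P$ is the pinch map $J_3(A)\to A^{\wedge3}$ followed by $\lambda+\lambda\circ(12)$.
\end{lemma}

\begin{proof}
Let $x,y,z\in[A^{\times3},\Omega P]$ be the three coordinates. Since $\Sigma A^{\times3}\to\Sigma J_3(A)$ has a section, it suffices to show that
\[(xyz)^3=[x,[y,z]]\,[y,[x,z]].\]
The classes trivial on $A\times A\times*$ form a normal subgroup $\mathcal N_z\cong[(A\times A)_+\wedge A,\Omega P]$. It contains $z$ and is abelian of exponent $3$. There are similar subgroups $\mathcal N_x$ and $\mathcal N_y$.

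Write these subgroups additively, with the whole group acting by conjugation, and put $\mathsf X=x-1$ and $\mathsf Y=y-1$. The operator $\mathsf X$ takes values in $\mathcal N_x$ and vanishes there, and likewise for $\mathsf Y$. So every monomial in $\mathsf X,\mathsf Y$ with a repeated letter acts as zero. Since $x^3=1$, we get $(xy)^3=x\mathsf X^2y=1$. With $g=xy$ it follows that
\[(gz)^3=(g+g^2+g^3)z=g(g-1)^2z=(\mathsf X\mathsf Y+\mathsf Y\mathsf X)z.\qedhere\]
\end{proof}

\begin{proposition}\label{assoc}
The composite $J_3(A)\to\Omega P\stackrel{3}{\to}\Omega P\stackrel{h}{\to}T$ is, up to sign, the pinch map $J_3(A)\to S^{6n}$ to the top cell followed by $\partial\alpha$.
\end{proposition}

\begin{proof}
Put $c=h\lambda$. We first check that $c$ is nonzero on the bottom cell. The restriction of $h$ to $\Omega S^{2n}$ lifts through \eqref{anick} to a map $\Omega S^{2n}\to S^{2n-1}$ of degree prime to $3$. The triple Samelson product in $\pi_{6n-3}(\Omega S^{2n})$ is a suspension, since the degree $-1$ map of $S^{2n}$ changes its sign. It is the suspension of the image of a generator of $\pi_{6n-3}(W_n)$ (see the proof of \cite[Theorem 1.3]{Am}).

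Thus $c$ restricts on the bottom cell to $\partial$ of a generator. This can vanish only if the generator of $H_{6n-2}(\Omega S^{2n+1}\{3\})$ is spherical. By Selick \cite{S}, that would force $n$ to be a power of $3$.

The space $\Omega S^{2n+1}\{3\}$ is homotopy commutative, so $Ec$ is null homotopic. Hence $c=\partial\tilde c$ for some $\tilde c\in[A^{\wedge3},W_n]$. We have $c\circ(23)=-c$. Replacing $\tilde c$ by $\frac12(\tilde c-\tilde c\circ(23))$, we may assume that $\tilde c\circ(23)=-\tilde c$.

Let $M=S^0\cup_3e^1$ be the Moore spectrum. Then $[A^{\wedge3},W_n]$ is the stable group $\{M^{\wedge3},M\}$. Since $A$ has its bottom cell in odd dimension, the action of $\Sigma_3$ is the permutation action twisted by the sign. The splitting
\[M^{\wedge3}\simeq M\vee\Sigma M\vee\Sigma M\vee\Sigma^2M\]
shows that this group is $(\Z/3\Z)^2$. One generator is $m(x,y,z)=x(yz)$, formed with the unique, and hence commutative, multiplication on $M$. The other is the pinch map to the top cell followed by $\alpha$, which we call $a$.

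In the twisted action, $m\circ(23)=-m$ and $a\circ(23)=a$. So $\tilde c=\pm m$, and
\[\pm(\tilde c+\tilde c\circ(12))=x(yz)-y(xz)=x(zy)-(xz)y.\]
This is the associator of $M$, up to a permutation of the variables. It vanishes on the bottom cell, and it is nonzero by Toda's theorem \cite{To2} that the mod $3$ Moore spectrum is not homotopy associative. So it equals $\pm a$. Now apply Lemma \ref{comm}.
\end{proof}

It remains to show that this map is still essential after looping. We detect it by the relation $(\cP^1)^3=0$. Put $U=\Omega^5S^{2n+1}\{3\}$. Let $\kappa\in H^{6n-6}(U)$ be the pullback of the bottom class along $\Omega^4H\colon U\to\Omega^4BW_n$.

\begin{lemma}\label{steenrod}
There is $z\in H^{6n-14}(U)$ with $\kappa=\cP^1\cP^1z$. Moreover, $H_{6n-3}(U)$ contains no nonzero primitive.
\end{lemma}

\begin{proof}
As an algebra, $H_*(U)\cong H_*(\Omega^6S^{2n+1})\otimes H_*(\Omega^5S^{2n+1})$; see \cite{C1,CPS}. Let $x$ and $y$ be the bottom classes of the two factors, of degrees $2n-5$ and $2n-4$. In degrees at most $6n-3$ the remaining generators are
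\[\beta^\epsilon Q^sx\quad(n-2\le s\le n),\qquad\beta^\epsilon Q^sy\quad(n-1\le s\le n).\]
None has degree $6n-3$. Primitives of odd degree are indecomposable, so the second assertion follows.

The only generator in degree $6n-6$ is $\beta Q^nx$. The class $\kappa$ is primitive. It is nonzero on $\beta Q^nx$, since the fourfold suspension of that class is mapped by $H$ to the bottom class of $BW_n$. By the Nishida relations,
\[\cP^2_*\beta Q^nx=\binom{2n-5}{2}\beta Q^{n-2}x,\]
and the coefficient is nonzero because $2n-5\equiv2\pmod3$. Choose a primitive class $z$ that is nonzero on $\beta Q^{n-2}x$. Then $\cP^1\cP^1z=2\cP^2z$ is a nonzero primitive in degree $6n-6$, and so equals $\pm\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Grade $H_*(\Omega^2P)$ by weight, with the homology of the bottom Moore space $P^{2n-1}(3)$ in weight one \cite{C1}. The degree $-1$ map of that Moore space acts in weight $w$ by $(-1)^w$. So $\Sigma\Omega^2P$ splits as a wedge of an odd weight part and an even weight part.

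Let $L$ be the $6n$-skeleton of a minimal cell structure on the odd part. It consists of $A$ and cells of weight three, the latter in dimensions $6n-5$ through $6n$. The evaluation map $L\to\Omega P$ compresses into $J_3(A)$. Let $t\colon L\to S^{6n}$ be its composite with the pinch map.

The top homology operation on the generator of $H_{2n-1}(\Omega^2P)$ gives a primitive class $\xi$ of weight three and degree $6n-1$. Its suspension in $H_*(\Omega P)$ is the cube of the generator of degree $2n$ \cite{C1}. Regarding $\xi$ as a class of $L$, we thus have $t_*\xi\ne0$.

We also have $\cP^1_*\xi=0$. Indeed, this is a primitive of odd degree $6n-5$, while the algebra generators of $H_*(\Omega^2P)$ have degree at most $4n-1$ in weights one and two, and at least $6n-4$ in higher weights.

Suppose that the third power map of $\Omega T$ is null homotopic. Since $\Omega h$ is an $H$-map, $\Omega(h\circ3)$ is null homotopic. By Proposition \ref{assoc}, so is $\partial\alpha t\colon L\to T$. By \eqref{ehp} there is then a map $g\colon\Sigma L\to\Omega S^{2n+1}\{3\}$ such that $Hg$ is adjoint to $\alpha t$.

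The groups $\pi_{2n}$ and $\pi_{2n+1}$ of $\Omega S^{2n+1}\{3\}$ vanish, so $g$ factors through $\Sigma(L/A)$. The identification of $Hg$ also holds on this quotient, because $[\Sigma^2A,BW_n]=0$. The quotient is in the stable range. We may therefore write it as $\Sigma^4R$, where $R$ is a suspension with cells in dimensions $6n-8$ through $6n-3$. Taking adjoints gives a map $g'\colon R\to U$ for which $\Omega^4H\circ g'$ is the composite
\[R\stackrel{t}{\longrightarrow}S^{6n-3}\stackrel{\alpha_1}{\longrightarrow}S^{6n-6}\longrightarrow\Omega^4BW_n.\]

Let $\tau\in H^{6n-3}(R)$ be the pullback along $t$ of the generator. The operation $\cP^1$ vanishes on the bottom class of $\Omega^4BW_n$ for degree reasons, and it detects $\alpha_1$. By naturality, the functional operation $\cP^1_{g'}(\kappa)$ is defined and contains $\pm\tau$.

On the other hand, the class $z$ of Lemma \ref{steenrod} extends to a class $\bar z$ on the cofibre of $g'$, since $H^{6n-14}(R)=0$. The class $\cP^1\cP^1\bar z$ extends $\kappa$ and is annihilated by $\cP^1$. So $\cP^1_{g'}(\kappa)$ also contains zero, and hence
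\[\tau\in\cP^1H^{6n-7}(R)+g'^*H^{6n-3}(U).\]
Evaluate on the class $\xi\in H_{6n-3}(R)$. The first summand gives zero because $\cP^1_*\xi=0$. The second gives zero because $g'_*\xi$ is primitive, and so vanishes by Lemma \ref{steenrod}. But $\langle\tau,\xi\rangle\ne0$, a contradiction.

Finally, the third power map of any multiplication on $T$ loops to the third power map of $\Omega T$. This proves the last assertion.
\end{proof}

\section{Applications}

The two theorems determine the multiplicative exponent of the loop space in every dimension.

\begin{corollary}
Let $n\ge2$. The identity map of $\Omega T^{2n+1}(3)$ has order $3$ if $n\not\equiv2\pmod3$ or $n=2$, and order $9$ otherwise.
\end{corollary}

\begin{proof}
The third power maps of $\Omega S^{2n+1}\{3\}$ and $BW_n$ are null homotopic \cite{Am,T}. Looping \eqref{ehp} shows that the order divides $9$. Now apply Theorems \ref{thmA} and \ref{thmB}.
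\end{proof}

In particular, when $n\ge5$ and $n\equiv2\pmod3$, the space $T^{2n+1}(3)$ cannot be an $H$-space retract of any $\Omega S^{2m+1}\{3\}$. In the other direction, if $n\not\equiv2\pmod3$ and $n$ is not a power of $3$, then $T^{2n+1}(3)$ has $H$-space exponent $3$ although, by \cite{G2}, it is not homotopy associative.

Theorem \ref{thmA} also makes Anick spaces available as targets in Lemma \ref{extension}.

\begin{corollary}
Let $n$ be as in Theorem \ref{thmA}. Every map $P^{2m}(3)\to T^{2n+1}(3)$ extends over $T^{2m+1}(3)$. In particular, every map $P^{2m}(3)\to P^{2n}(3)$ extends to a map $T^{2m+1}(3)\to T^{2n+1}(3)$. \qed
\end{corollary}

\end{document}
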